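\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{myass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\fs}{\mathsf{f}}
\newcommand{\ks}{\mathsf{k}}
\newcommand{\es}{\mathsf{e}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Fr}{\mathsf{F}}
\newcommand{\As}{\mathsf{A}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\PDM}{\mathcal{P}_{D,M}}
\newcommand{\Dm}{|\nabla|}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\jp}[1]{\langle #1\rangle}
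\DeclareMathOperator{\dv}{div}

\title[Osgood regularity and transport-commutator estimates]{Osgood regularity in Riesz mean-field limits and sharp transport-commutator estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how regular a solution of the mean-field equation has to be in order to be the limit of a system of particles with Riesz interactions of order $-2<s<d$. We show that an Osgood modulus of continuity for the force field is enough, on any time interval, for Hamiltonian, gradient and mixed dynamics, and with no rate imposed on the initial modulated energy. This covers the largest scaling-critical Besov space. In particular, it removes the short-time restriction for bounded solutions of conservative Coulomb flows in dimensions $d\ge3$. An explicit planar example shows that the statement fails for every modulus that is not Osgood. We also prove sub-Coulomb commutator estimates of all orders that have both the sharp additive error $N^{s/d-1}$ and the Sobolev transport regularity known to be optimal at first order. These results answer three questions of Hess-Childs, Rosenzweig and Serfaty.
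\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Mean-field limits}
Let $d\ge1$ and $-2<s<d$. The Riesz potential is $\g(x)=\frac1s|x|^{-s}$ for $s\neq0$ and $\g(x)=-\log|x|$ for $s=0$. It is called Coulomb if $s=d-2$, and sub- or super-Coulomb if $s$ is smaller or larger. We consider the particle system
\begin{equation}\label{eq:ode}
\dot x_i^t=\frac1N\sum_{j\ne i}\M\nabla\g(x_i^t-x_j^t)-\V^t(x_i^t),\qquad 1\le i\le N,
\end{equation}
where $\V$ is an external field and the constant matrix $\M$ satisfies
\begin{equation}\label{eq:M}
\M\xi\cdot\xi\le0\qquad\text{for all }\xi\in\R^d.
\end{equation}
Antisymmetric $\M$ gives Hamiltonian systems, such as the point vortex models of the Euler and quasi-geostrophic equations, and $\M=-\I$ gives the gradient flow. A solution $X_N^t=(x_1^t,\dots,x_N^t)$ is always understood to be absolutely continuous with pairwise distinct positions. The mean-field problem is to show that $\mu_N^t=\frac1N\sum_i\delta_{x_i^t}$ converges, as $N\to\infty$, to a solution of
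\begin{equation}\label{eq:pde}
\partial_t\mu^t+\dv(u^t\mu^t)=0,\qquad u^t=\M\nabla h^t-\V^t,\qquad h^t=\g*\mu^t.
\end{equation}

\subsection{Modulated energy and commutators}
The method of Duerinckx \cite{Due16} and Serfaty \cite{Ser20}, extended to the sub-Coulomb range in \cite{NRS22}, compares $\mu_N$ with $\mu$ through the modulated energy
\begin{equation}\label{eq:F}
\Fr_N(X_N,\mu)=\frac12\iint_{x\ne y}\g(x-y)\,d(\mu_N-\mu)^{\otimes2}.
\end{equation}
Its variations along a transport field $v$ are, up to a factor $\frac12$, the commutators
\[
\As_n[X_N,\mu,v]=\iint_{x\neq y}\nabla^{\otimes n}\g(x-y):(v(x)-v(y))^{\otimes n}\,d(\mu_N-\mu)^{\otimes2}.
\]
A commutator estimate bounds $|\As_n|$ by a multiple of $\Fr_N$ plus an additive error. The case $n=1$ drives the Gr\"onwall argument for \eqref{eq:ode}, and higher orders are used to study fluctuations.

For bounded $\mu$ and $s\ge0$, the best possible error is $N^{s/d-1}$. After the two-dimensional work \cite{LS18}, it was reached at all orders for $s\ge d-2$ by Rosenzweig and Serfaty \cite{RS24}. For $s<d-2$ it was reached at first order by Hess-Childs, Rosenzweig and Serfaty \cite{HRS25}.

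\subsection{Transport regularity}
All these estimates need a Lipschitz field. For $s<d-2$ they also need $\Dm^{\mathsf a/2}v\in L^{2d/(\mathsf a-2)}$. The estimate of \cite{NRS22} allows $\mathsf a=d-s$ but has a larger error, while that of \cite{HRS25} requires $\mathsf a>d$. Hess-Childs, Rosenzweig and Serfaty showed in \cite[Corollary 2.4]{HRS26} that $\mathsf a=d-s$ cannot be lowered. They asked whether this regularity is compatible with the sharp error \cite[Section 5.1]{HRS26}, and whether the sharp error holds for $n\ge2$ \cite[Section 5.3]{HRS26}.

The Lipschitz requirement narrowly fails for solutions of \eqref{eq:pde} in spaces invariant under its scaling. Rosenzweig treated bounded solutions of conservative Coulomb flows, for all times when $d=2$ \cite{Ros22a} and for short times when $d\ge3$ \cite{Ros22b}. In \cite[Theorem 2.8]{HRS26}, convergence on any time interval is obtained in the critical spaces $\dot W^{\frac dp+s+2-d,p}$, for initial modulated energies that decay like a power of $N$. That result needs $1<p<\infty$, and $p\le\frac{2d}{d-s-2}$ in the sub-Coulomb case. The endpoint $p=\infty$, which includes bounded Coulomb solutions, is posed as an open problem in \cite[Section 5.4]{HRS26}.

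Jiang, Qiao, Wu and Zhang \cite{JQWZ26} recently reached this endpoint for the gradient flow, with $\M=-\I$, $\V=0$, $d\geq2$ and $s\ge d-2$. They also control the Wasserstein distance between $N$-particle laws, which we do not. Their proof absorbs the rough part of the velocity into the energy dissipation, which vanishes for Hamiltonian systems. A different approach, for smooth solutions and more general kernels, is developed by Nguyen and Serfaty \cite{NS26}.

\subsection{Our contributions}
We first answer both questions on commutators affirmatively (Theorem \ref{thm:comm}).

Our main result, Theorem \ref{thm:MF}, replaces the Lipschitz condition on $\nabla h^t$ by the Osgood condition, for every $-2<s<d$ and every $\M$ satisfying \eqref{eq:M}. It only requires the initial modulated energy to tend to zero. The endpoint problem of \cite{HRS26} is a special case (Corollary \ref{cor:crit}), and almost-Lipschitz external fields can be added (Theorem \ref{thm:rough}). Two examples show that the Osgood condition is optimal and that the external field cannot be arbitrary in the log-Lipschitz class (Proposition \ref{prop:sharp}).

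\subsection{Notation}
We write $\jp{x}=(1+|x|^2)^{1/2}$ and $\hat f(\xi)=\int e^{-2\pi ix\cdot\xi}f$. Fix a smooth radial $\varphi:\R^d\to[0,1]$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $S_j$ be the Fourier multiplier with symbol $\varphi(2^{-j}\xi)$, and let $\Delta_j=S_j-S_{j-1}$. Set
\[
\sigma=\frac{d-s}2,\qquad \|v\|_{W}=\begin{cases}\|\Dm^\sigma v\|_{L^{d/(\sigma-1)}},&s<d-2,\\0,&s\ge d-2,\end{cases}\qquad \|v\|_*=\|\nabla v\|_{L^\infty}+\|v\|_W.
\]
The sub-Coulomb range is $\sigma>1$. Homogeneous Sobolev norms are taken modulo polynomials.

Throughout, $0\le D\le d$ and $D>s$. We denote by $\PDM$ the set of probability measures such that
\[
\mu(B(x,r))\le Mr^D\quad\text{for all }x,r,\qquad\int_{|x|\ge1}|\g|\,d\mu<\infty.
\]
The first condition follows from $\mu\in L^p$ for some $p>\frac d{d-s}$, and for $s<0$ it is void if $D=0$, $M=1$. The second is void for $s>0$. Together they make \eqref{eq:F} absolutely convergent.\footnote{For $s<0$ we thus ask for a moment of order $|s|$, as in \cite[Theorems 1.1 and 2.6]{HRS26}. Theorem 2.8 of that paper is stated with a moment of order $|s|/2$.}

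A \emph{modulus} is a continuous nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ such that $\omega(r)/r$ is nonincreasing. It is \emph{Osgood} if $\int_0^1dr/\omega(r)=\infty$. An example is $\omega_{\log}(r)=r(1+\log_+\frac1r)$. For a continuous field $v$, put
\[
L_v(\eta)=\sup_{x,y}\frac{|v(x)-v(y)|}{|x-y|+\eta}.
\]
If $v$ has modulus $\omega$, then $L_v(\eta)\le\omega(\eta)/\eta$. Constants implied by $\lesssim$ depend only on $d,s,D,n$ unless stated otherwise.

\section{Main results}\label{sec:MR}

\subsection{Commutator estimates}

\begin{thm}\label{thm:comm}
Let $-2<s<d$ and $n\ge1$, with $n=1$ if $s=d-2$. There is $C=C(d,s,D,n)$ such that, for all $\mu\in\PDM$, pairwise distinct $X_N$, Lipschitz $v$ and $\eta>0$,
\begin{equation}\label{eq:comm}
|\As_n[X_N,\mu,v]|\le C\|v\|_*^n\Big(\Fr_N(X_N,\mu)-\frac{\log\eta}{2N}\indic_{s=0}+C\frac{\eta^{-s}}N+CM\eta^{D-s}\Big).
\end{equation}
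\end{thm}

For bounded $\mu$, take $D=d$ and $\eta=(N\|\mu\|_{L^\infty})^{-1/d}$. The last two terms then give the sharp error $C\|\mu\|_{L^\infty}^{s/d}N^{s/d-1}$. For $s<0$, letting $\eta\to0$ removes the error. The theorem is new in the sub-Coulomb range. For $s\ge d-2$, including the higher-order Coulomb case left out here, see \cite{RS24}.

To control $\mu_N-\mu$ by $\Fr_N$ we use the potential truncation of \cite{HRS25}, with a Gaussian profile. That paper goes on to prove a commutator estimate for the truncated potential, which is what forces $\mathsf a>d$. We instead use a paraproduct decomposition in the manner of Bony \cite{Bon81}. The frequencies of $v$ above $1/\eta$ are paired with the positive measure $\mu_N+\mu$, whose mass on cubes of size $\eta$ is controlled in $\ell^2$ by the energy. No additional derivatives of $v$ are then needed.

\subsection{Mean-field convergence}

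\begin{myass}\label{ass}
Fix $T>0$, a modulus $\omega$ and nonnegative $a,b\in L^1(0,T)$. If $s<d-2$, suppose that $D<s+2$.
\begin{enumerate}
\item The curve $[0,T]\ni t\mapsto\mu^t\in\PDM$ is a narrowly continuous distributional solution of \eqref{eq:pde}, and $\sup_t\int_{|x|\ge1}|\g|\,d\mu^t<\infty$.
\item For a.e.\ $t$ and all $x,y$, we have $|\nabla h^t(x)-\nabla h^t(y)|\le a(t)\,\omega(|x-y|)+b(t)|x-y|$.
\item For a.e.\ $t$, we have $|\V^t(0)|+\|\V^t\|_*\le b(t)$.
\end{enumerate}
\end{myass}

Abbreviate $\Fr_N^t=\Fr_N(X_N^t,\mu^t)$. Let $\varepsilon_N=N^{\frac sD-1}$ if $s\ne0$ and $\varepsilon_N=\frac{\log(eN)}N$ if $s=0$, with $\varepsilon_N=0$ if $D=0$.

\begin{thm}\label{thm:MF}
Let $-2<s<d$, and suppose that \eqref{eq:M} and Assumption \ref{ass} hold. Let $X_N$ solve \eqref{eq:ode} on $[0,T]$. Choose $r(0)>0$ with $r(0)^{D-s}\ge|\Fr_N^0|+\varepsilon_N$, and define $r(t)$ by
\begin{equation}\label{eq:r}
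\int_{r(0)}^{r(t)}\frac{dr}{\omega(r)}=C_0\int_0^ta(\tau)\,d\tau.
\end{equation}
Then
\begin{equation}\label{eq:MF}
|\Fr_N^t|\le C\,r(t)^{D-s}\qquad\text{for all }t\in[0,T].
\end{equation}
Here $C_0$ depends only on $d,s,D,|\M|$, and $C$ depends in addition on $M$ and $\int_0^Tb$.

In particular, if $\omega$ is Osgood and $\Fr_N^0\to0$, then $\Fr_N^t\to0$ and $\mu_N^t\to\mu^t$ in $H^{-q}(\R^d)$ for every $q>\frac d2$, uniformly on $[0,T]$.
\end{thm}

No Sobolev condition is placed on $\nabla h^t$, even when $s<d-2$. To specialize to critical solutions, let
\[
m(t)=\|\mu^t\|_{\dot B^{s+2-d}_{\infty,\infty}}=\sup_{j\in\mathbb Z}2^{j(s+2-d)}\|\Delta_j\mu^t\|_{L^\infty}.
\]
By Bernstein's inequality, this space contains every $\dot W^{\frac dp+s+2-d,p}$. For $s>d-2$ it is the H\"older--Zygmund space $\dot{\mathcal C}^{s+2-d}$, and for $s=d-2$ it contains $L^\infty$. For $s<d-2$ it contains all measures with $\mu(B(x,r))\le Cr^{s+2}$, some of which are singular.

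\begin{cor}\label{cor:crit}
Let $\M$ satisfy \eqref{eq:M} and let $\V$ satisfy Assumption \ref{ass}(3). Let $\mu$ be a narrowly continuous, probability-valued solution of \eqref{eq:pde} with $m\in L^\infty(0,T)$ and $\sup_t\int_{|x|\ge1}|\g|\,d\mu^t<\infty$. Take $D=d$ if $s>d-2$, or if $s=d-2$ and $\mu\in L^\infty_{t,x}$. Otherwise take any $D\geq0$ with $s<D<s+2$. If $|\Fr_N^0|\le1$, then
\begin{equation}\label{eq:crit}
|\Fr_N^t|\le C\big(|\Fr_N^0|+\varepsilon_N\big)^{\exp(-C_0\int_0^tm)}\qquad\text{for all }t\in[0,T],
\end{equation}
where $C$ is independent of $N$ and $X_N$, and $C_0=C_0(d,s,D,|\M|)$.
\end{cor}

Thus the global bounded solutions of the conservative Coulomb equation considered in \cite{Ros22b} are mean-field limits for all times. Theorem \ref{thm:MF} also applies beyond the critical spaces, for example to nonnegative vorticities in Yudovich's unbounded uniqueness classes \cite{Yud95}.

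The external fields of \cite[Theorem 2.8]{HRS26} need not be Lipschitz. By the Brezis--Wainger inequality \cite{BW80}, their modulus at small scales is $r|\log r|^{1-1/p}$. The next result includes such fields when they grow at most linearly.

\begin{thm}\label{thm:rough}
In Corollary \ref{cor:crit}, replace Assumption \ref{ass}(3) by
\[
|\V^t(0)|+\|\V^t\|_W\le b(t),\qquad|\V^t(x)-\V^t(y)|\le b(t)\,\omega_\V(|x-y|),
\]
where $\omega_\V\le\omega_{\log}$ is a modulus. Then \eqref{eq:crit} holds with $m+b$ in place of $m$ in each of the following cases:
\begin{enumerate}[(i)]
\item $s\le0$;
\item $s>0$, $\omega_\V(r)=o(\omega_{\log}(r))$ as $r\to0$, $\Fr_N^0=O(N^{-\delta})$ for some $\delta>0$, and $N$ is large enough.
\end{enumerate}
\end{thm}

Let us explain the proof of Theorem \ref{thm:MF}. The arguments in \cite{Ros22a,Ros22b,HRS26,JQWZ26} mollify the velocity inside $\As_1[X_N,\mu,u]$. The remainder then acts on close pairs of particles, and it either costs a factor $\log N$ or has to be absorbed by dissipation. We mollify the reference measure instead, and differentiate $\Fr_N(X_N^t,\chi_\eta*\mu^t)$ for a band-limited mollifier $\chi_\eta$. The velocity that enters the commutator is then generated by $\chi_\eta*\mu^t$, and is Lipschitz. The rough part of $\M\nabla h^t$ is never evaluated at a particle. It appears only in a consistency error for the equation satisfied by $\chi_\eta*\mu^t$, and this error is tested against a smooth field. Of $\M$ we use nothing but the sign \eqref{eq:M}.

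Finally, we let $\eta$ grow with the error. This last device is familiar from the uniqueness and stability theory of the Euler equation \cite{Che96,Vis99}.

\subsection{Optimality}

\begin{prop}\label{prop:sharp}
\
\begin{enumerate}[(i)]
\item Let $d=2$, $s=0$, $\M=-\I$ and $\V=0$. For every modulus $\omega$ that is not Osgood, there are a solution $\mu$ satisfying Assumption \ref{ass} and solutions $X_N$ of \eqref{eq:ode} such that $\Fr_N^0\to0$, but $\mu_N^t\not\rightharpoonup\mu^t$ for every $t\in(0,T]$.
\item Let $s>0$, $s\ge d-2$ and $\M=0$. There are a compactly supported field $\V$ with modulus $C\omega_{\log}$, a smooth stationary solution $\mu$, and solutions $X_N$ of \eqref{eq:ode} such that $\Fr_N^0=O(N^{s/d-1})$, but $\Fr_N^t\to\infty$ for every $t>\log2$.
\end{enumerate}
\end{prop}

Part (i) shows that the Osgood condition in Theorem \ref{thm:MF} cannot be weakened. Part (ii) shows that $o$ cannot be replaced by $O$ in Theorem \ref{thm:rough}(ii). Since $\frac d{dt}\Fr_N^t=-\frac12\As_1[X_N^t,\mu,\V]$ in that example, it also rules out a bound for $\As_1$ by an Osgood function of the energy that is valid for all log-Lipschitz fields.

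\section{Counterexamples}\label{sec:CEX}

\subsection{Proof of Proposition \ref{prop:sharp}(i)}
We use the familiar fact that a vortex sheet in the dissipative model (cf.\ \cite{LZ00}) can either spread out or remain a sheet. Take $T=1$. Let $\mu^t$ be the average over $\theta\in[0,1]$ of the uniform probability measures on the circles $|x|^2=1+2\theta t$. Then $\mu^t\in\mathcal P_{1,M}$ for an absolute constant $M$. By Newton's theorem, for $t>0$,
\[
u^t(x)=-\nabla h^t(x)=\min\Big(1,\frac{(|x|^2-1)_+}{2t}\Big)\frac x{|x|^2}.
\]
On the circle labeled $\theta$, this equals $\theta x/|x|^2$, which is the velocity of that circle. Hence $\mu$ solves \eqref{eq:pde}. Since $|u^t|\le1$ and $|\nabla u^t|\le C/t$,
\[
|\nabla h^t(x)-\nabla h^t(y)|\le C\min\Big(\frac{|x-y|}t,1\Big)\le\frac{C}{\omega(t)}\,\omega(|x-y|).
\]
The function $a(t)=C/\omega(t)$ is integrable because $\omega$ is not Osgood. So Assumption \ref{ass} holds.

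Let $X_N^0$ consist of the $N$-th roots of unity. We have $h^0=0$ on the unit circle and $\prod_{j\ne i}|x_i^0-x_j^0|=N$, so $\Fr_N^0=-\frac{\log N}{2N}$. The particles remain the vertices of a regular polygon, whose radius satisfies $\dot R=\frac{N-1}{2NR}$. Therefore $\mu_N^t$ converges to the uniform measure on the circle $|x|^2=1+t$, whereas $\mu^t$ is absolutely continuous for $t>0$. \qed

\subsection{Proof of Proposition \ref{prop:sharp}(ii)}
Let $\V$ be supported in $B(0,1)$, smooth away from the origin, and equal to $x\log\frac1{|x|}$ on $B(0,\frac12)$. Any probability density $\mu\in C_c^\infty(\{|x|>1\})$ is a stationary solution.

For large $N$, put $x_1^0=-x_2^0=N^{-1/s}e_1$, and draw the other points independently from $\mu$. Expanding \eqref{eq:F} gives $\mathbb E\Fr_N^0=O(1/N)$, so we may fix a realization with $\Fr_N^0\le C/N$. The lower bound $\Fr_N^0\ge-CN^{s/d-1}$ follows from Lemma \ref{lem:H} below. The first two particles satisfy $|x_1^t|=|x_2^t|=N^{-e^t/s}$. Since $\g\ge0$ and $\g*\mu$ is bounded,
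\[
\Fr_N^t\ge N^{-2}\g(x_1^t-x_2^t)-C=cN^{e^t-2}-C.
\]
This tends to infinity when $t>\log 2$. \qed

\section{Commutator estimates}\label{sec:comm}
This section proves Theorem \ref{thm:comm}, together with two further estimates needed in Section \ref{sec:MF}. We fix $\mu\in\PDM$ and a pairwise distinct $X_N$, and write
\[
f=\mu_N-\mu,\qquad\nu=\mu_N+\mu,\qquad\nu^{(2)}=\nu^{\otimes2}-\frac1{N^2}\sum_i\delta_{(x_i,x_i)}\ge0.
\]

\subsection{Properties of the modulated energy}
Following \cite{HRS25}, set $c_s=1/\Gamma(1+\frac s2)$ and
\[
\fs_\eta(x)=c_s\int_0^\eta t^{-s}e^{-|x|^2/t^2}\,\frac{dt}t,\qquad\g_\eta=\g-\fs_\eta.
\]
Away from the origin, $\nabla\g=c_s\int_0^\infty t^{-s}\nabla(e^{-|x|^2/t^2})\frac{dt}t$. Hence $\g_\eta$ extends to a smooth function, with
\[
\g_\eta(x)=\g_\eta(0)+c_s\int_\eta^\infty t^{-s}\big(e^{-|x|^2/t^2}-1\big)\frac{dt}t,\qquad\g_\eta(0)=\eta^{-s}\g_1(0)-(\log\eta)\indic_{s=0}.
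\]
Since $f$ has zero mass, it follows that
\begin{equation}\label{eq:pos}
\iint\g_\eta(x-y)\,df^{\otimes2}=c_s\pi^{d/2}\int_\eta^\infty t^{2\sigma}\int e^{-\pi^2t^2|\xi|^2}|\hat f(\xi)|^2\,d\xi\,\frac{dt}t.
\end{equation}
Directly from the definition, for $0<|x|\le\eta$,
\begin{equation}\label{eq:flow}
\fs_\eta(x)\gtrsim\eta^{-s}+|x|^{-s}+\indic_{s\le0}\,|x|^{-s}\log\frac\eta{|x|}.
\end{equation}
We work with the following sum of three nonnegative terms:
\[
\Hs_\eta(X_N,\mu)=\iint\g_\eta(x-y)\,df^{\otimes2}+\iint\fs_\eta(x-y)\,d\nu^{(2)}+\frac{\eta^{-s}}N.
\]

\begin{lemma}\label{lem:H}
We have $\|\fs_\eta*\mu\|_{L^\infty}\lesssim M\eta^{D-s}$ and
\[
\Big|\Hs_\eta(X_N,\mu)-2\Fr_N(X_N,\mu)+\frac{\log\eta}N\indic_{s=0}\Big|\lesssim\frac{\eta^{-s}}N+M\eta^{D-s}.
\]
\end{lemma}
\begin{proof}
The first bound follows from $\int e^{-|x-y|^2/t^2}d\mu(y)\lesssim Mt^D$ and $D>s$. If $s\ge0$ then $\mu$ has no atoms, and if $s<0$ then $\g(0)=0$. In either case, removing the diagonal in \eqref{eq:F} amounts to removing the self-interactions of the particles. Splitting $\g=\g_\eta+\fs_\eta$, we obtain
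\[
\Hs_\eta=2\Fr_N+\frac{\g_\eta(0)+\eta^{-s}}N+4\int\fs_\eta*\mu\,d\mu_N,
\]
which gives the second bound.
\end{proof}

Under the dilation $x\mapsto x/\eta$, the constant $M$ becomes $M\eta^D$, and a field $v$ becomes $v'=\eta^{-1}v(\eta\,\cdot)$. We have $\|v'\|_W=\|v\|_W$, $\|v'\|_*=\|v\|_*$ and $L_{v'}(1)=L_v(\eta)$. The quantities $\Hs_\eta$ and $\As_n$ equal $\eta^{-s}$ times $\Hs_1$ and $\As_n$ of the dilated data. \emph{For the rest of this section we therefore take $\eta=1$}, and write $\Hs=\Hs_1(X_N,\mu)$.

Partition $\R^d$ into congruent cubes $Q$ of diameter $1$, and fix an integer $c$ with $2^c>2(n+1)$. Define
\[
\phi_k=2^{-k\sigma}|S_{k+c}f|\quad(k\le0),\qquad\phi_1=\sum_Q\nu(Q)\indic_Q,\qquad\phi=\Big(\sum_{k\le1}\phi_k^2\Big)^{1/2}.
\]

\begin{lemma}\label{lem:ctrl}
We have $\|\phi\|_{L^2}^2\lesssim\Hs$ and $\displaystyle\iint_{x\ne y}|x-y|^{-s}\jp{x-y}^{-d-3}\,d\nu^{\otimes2}\lesssim\Hs$.
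\end{lemma}
\begin{proof}
For $k\le0$, the range $2^{-k}\le t\le2^{1-k}$ in \eqref{eq:pos} contributes at least a constant times $\|\phi_k\|_{L^2}^2$. By \eqref{eq:flow},
\[
\sum_Q\nu(Q)^2\le\frac1N+\nu^{(2)}(\{|x-y|\le1\})\lesssim\Hs.
\]
This proves the first bound. In the second, the region $|x-y|\le1$ is controlled by \eqref{eq:flow}. The rest is at most a constant times $\iint\jp{x-y}^{-d-1}d\nu^{\otimes2}$, which is $\lesssim\sum_Q\nu(Q)^2$ by the discrete Young inequality.
\end{proof}

\subsection{The low-frequency estimate}
Let $K=\nabla^{\otimes n}\g$, $K_j=\Delta_jK$, $K^\flat=S_0K$ and $K^\sharp=K-K^\flat$. The function $K_0$ is Schwartz, it is odd when $n=1$, and $K_j=2^{j(s+n)}K_0(2^j\cdot)$. As $j\to-\infty$, the function $S_jK=2^{j(s+n)}K^\flat(2^j\cdot)$ tends to zero locally uniformly. For $n=1$, this uses that $K^\flat$ is odd and $s>-2$. As $j\to\infty$, it tends to $K$ away from the origin. Hence $K^\flat=\sum_{j\le0}K_j$, and $K^\sharp=\sum_{j>0}K_j$ away from the origin. Summing, and using $|K_0(x)|\lesssim|x|$ near the origin when $n=1$, we find
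\begin{equation}\label{eq:K}
\sum_{j\le0}|K_j(x)|\lesssim\jp{x}^{-s-n},\qquad|K^\sharp(x)|\lesssim|x|^{-s-n}\jp{x}^{-d-3}.
\end{equation}

Put $\Theta_j(x)=2^{jd}\jp{2^jx}^{-d-1}$. When $n=1$ and $j\le0$, we have $K_j*f=K_j*S_{j+c}f$, and so
\begin{equation}\label{eq:Kf}
|K_j|\lesssim2^{j(1-2\sigma)}\Theta_j,\qquad|K_j*f|\lesssim2^{j(1-\sigma)}\,\Theta_j*\phi_j.
\end{equation}
If moreover $\sigma=1$, the Fourier supports of the $K_j$ have bounded overlap, whence
\begin{equation}\label{eq:EL2}
\Big\|\sum_{j\in I}K_j*f\Big\|_{L^2}\lesssim\|\phi\|_{L^2}\qquad\text{for every }I\subset\{j\le0\}.
\end{equation}
We also need the Plancherel--P\'olya inequality. If $\hat F$ is supported in $B(0,R)$ with $R\ge1$, and $1\le p<\infty$, then
\begin{equation}\label{eq:PP}
\sum_Q\sup_Q|F|^p\lesssim_p R^d\|F\|_{L^p}^p.
\end{equation}
Indeed, $|F|^p\lesssim\Theta*|F|^p$ with $\Theta=R^d\jp{R\,\cdot}^{-d-1}$, and $\sum_Q\sup_{x\in Q}\Theta(x-y)\lesssim R^d$.

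Now let $v$ be continuous with $L_v(1)<\infty$. Set $v_k=S_kv$ for $k\le0$, $v_1=v$, and $z_k=v_k-v_{k-1}$ for $k\le1$. Define
\[
\alpha_k=2^{k\sigma}|z_k|\quad(k\le0),\qquad\alpha_1=\sum_Q\indic_Q\sup_Q|z_1|,\qquad\alpha=\Big(\sum_{k\le1}\alpha_k^2\Big)^{1/2}.
\]
If $\sigma>1$, let $\beta=\sigma-1\in(0,\frac d2)$ and $\ks(x)=\jp{x}^{\beta-d}$, and introduce the seminorm
\[
[v]=\sup\big\{\|\alpha\,(\ks*\psi)\|_{L^2}:\|\psi\|_{L^2}\le1\big\}.
\]
If $\sigma\le1$, let $[v]=0$. For $\sigma>1$ we will use the elementary bounds
\begin{equation}\label{eq:k}
\sum_{j\le0}2^{-j\beta}\Theta_j\lesssim\ks,\qquad\sum_{j\le0}2^{-2j\beta}\Theta_j\lesssim\jp{x}^{-s-2}\sim\ks*\ks.
\end{equation}

\begin{prop}\label{prop:low}
Let $n\ge1$, with $n=1$ if $\sigma=1$. Then
\[
\Big|\iint K^\flat(x-y):(v(x)-v(y))^{\otimes n}\,df^{\otimes2}\Big|\lesssim\big(L_v(1)+[v]\big)^n\,\Hs.
\]
\end{prop}
\begin{proof}
Write $L=L_v(1)$, which we may assume positive. By \eqref{eq:K} and dominated convergence, the integral equals $\sum_{j\le0}T_j$, where $T_j$ is the same integral with $K_j$ in place of $K^\flat$. For $k\le1$ we have $\|v-v_k\|_{L^\infty}+\|z_k\|_{L^\infty}\lesssim L2^{-k}$. Consequently,
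\begin{equation}\label{eq:incr}
|v_k(x)-v_l(y)|\lesssim L2^{-j}\jp{2^j(x-y)}\qquad\text{for }j\le k,l\le1.
\end{equation}

\medskip\noindent\textbullet\ \emph{Decomposition.}
Fix $j\le0$. For $j\le k,l\le1$, let
\[
\Phi_{k,l}(x,y)=K_j(x-y):(v_k(x)-v_l(y))^{\otimes n},
\]
and let $\Phi_{k,l}=0$ if $k<j$ or $l<j$. Then $\Phi_{1,1}=\sum_{k,l=j}^1\Psi_{k,l}$, where
\[
\Psi_{k,l}=\Phi_{k,l}-\Phi_{k-1,l}-\Phi_{k,l-1}+\Phi_{k-1,l-1}.
\]
Put $\theta_j=1$, and $\theta_k=L^{-1}2^j|z_k|$ for $k>j$. By \eqref{eq:incr} and the mean value theorem, applied to the polynomial $\xi\mapsto K_j(x-y):\xi^{\otimes n}$,
\[
|\Psi_{k,l}(x,y)|\lesssim L^n2^{-2j\sigma}\,\Theta_j(x-y)\,\theta_k(x)\,\theta_l(y).
\]
Moreover, $\Psi_{k,l}=0$ if $n=1$ and $k,l>j$.

If $k\le0$, the bounded function $\Psi_{k,l}(\cdot,y)$ has Fourier support in $\{|\xi|\le(n+1)2^{k+1}\}$. In $\iint\Psi_{k,l}\,df^{\otimes2}$ we may therefore replace $df(x)$ by $S_{k+c}f(x)\,dx$ before taking absolute values. If $k=1$, we use $|f|\le\nu$. Since $\Theta_j$ varies by a bounded factor on each cube, $|z_1|\,d\nu$ can then be replaced by $\alpha_1\phi_1\,dx$. The same applies to $l$ and the variable $y$. With $\zeta_j=\sum_{k=j+1}^1\alpha_k\phi_k$, this gives
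\begin{equation}\label{eq:Tj}
|T_j|\lesssim L^n\|\phi_j\|_{L^2}^2+L^{n-1}2^{j(1-\sigma)}\int(\Theta_j*\phi_j)\,\zeta_j+\indic_{n\ge2}L^{n-2}2^{2j(1-\sigma)}\int(\Theta_j*\zeta_j)\,\zeta_j.
\end{equation}
By Lemma \ref{lem:ctrl}, it suffices to bound $|\sum_jT_j|$ by a constant times $(L+[v])^n\|\phi\|_{L^2}^2$.

\medskip\noindent\textbullet\ \emph{The case $\sigma<1$.}
Since $\|\alpha_k\|_{L^\infty}\lesssim L2^{k(\sigma-1)}$,
\[
2^{j(1-\sigma)}\|\zeta_j\|_{L^2}\lesssim L\sum_{k=j+1}^12^{(j-k)(1-\sigma)}\|\phi_k\|_{L^2}.
\]
The $\ell^2$ norm in $j$ of the right-hand side is $\lesssim L\|\phi\|_{L^2}$. Summing \eqref{eq:Tj} with Cauchy--Schwarz gives the claim.

\medskip\noindent\textbullet\ \emph{The case $\sigma>1$.}
We have $\phi_j\le\phi$ and $\zeta_j\le\alpha\phi$. By \eqref{eq:Tj} and \eqref{eq:k},
\[
\sum_{j\le0}|T_j|\lesssim L^n\|\phi\|_{L^2}^2+L^{n-1}\int(\ks*\phi)\,\alpha\phi+\indic_{n\ge2}L^{n-2}\|\ks*(\alpha\phi)\|_{L^2}^2.
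\]
The integral is at most $[v]\|\phi\|_{L^2}^2$. By duality, $\|\ks*(\alpha\phi)\|_{L^2}\le[v]\|\phi\|_{L^2}$. This gives the claim.

\medskip\noindent\textbullet\ \emph{The case $\sigma=1$, $n=1$.}
The terms $\Psi_{j,j}$ contribute $O(L\|\phi\|_{L^2}^2)$ as before. We sum the others over $-J\le j\le0$ before taking absolute values. Let $E=\sum_{j=-J}^0K_j*f$. For $-J<k\le0$, we have $\sum_{j=-J}^{k-1}K_j*f=S_{k-1}E$. As $K_j$ is odd, the sum in question is
\begin{equation}\label{eq:Cou}
2\sum_{-J<k\le0}\int z_k\cdot S_{k-1}E\,df+2\int z_1\cdot E\,df.
\end{equation}
By \eqref{eq:PP} and \eqref{eq:EL2}, the last term is at most a constant times
\[
L\sum_Q\nu(Q)\sup_Q|E|\lesssim L\|\phi\|_{L^2}^2.
\]
In the $k$-th term we may replace $f$ by $S_{k+c}f$. So the sum over $k$ is at most
\[
2\|\phi\|_{L^2}\Big(\sum_{k\le0}\|2^kz_k\cdot S_{k-1}E\|_{L^2}^2\Big)^{1/2}.
\]
We now apply the classical Carleson measure estimate \cite[Section 3.3]{Gra14}: if $\psi$ is a Schwartz function of mean zero and $\psi_k=2^{kd}\psi(2^k\cdot)$, then
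\[
\sum_k\|(\psi_k*B)\,S_{k-1}E\|_{L^2}^2\lesssim_\psi\|B\|_{L^\infty}^2\|E\|_{L^2}^2.
\]
For $k\le0$, we can write $2^kz_k=\sum_i\psi^i_k*\partial_iS_2v$ with fixed $\psi^i$ of this kind, and $\|\nabla S_2v\|_{L^\infty}\lesssim L$. Hence \eqref{eq:Cou} is $O(L\|\phi\|_{L^2}^2)$ uniformly in $J$. Letting $J\to\infty$ completes the proof.
\end{proof}

\subsection{Two bounds for the seminorm}
Fix a radial Schwartz probability density $\chi$ that is positive on $\overline{B(0,1)}$ and has $\hat\chi$ supported in $B(0,\frac12)$. For instance, normalize the square of the inverse Fourier transform of a nonnegative radial bump supported in $B(0,\frac18)$.

Part (ii) of the next lemma is the reason Theorem \ref{thm:MF} has no Sobolev hypothesis on $\nabla h$. It is a variant of an inequality of Maz'ya and Verbitsky \cite{MV95}, and we include a proof.

\begin{lemma}\label{lem:mult}
Let $\sigma>1$.
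\begin{enumerate}[(i)]
\item If $v$ is continuous and $L_v(1)<\infty$, then $[v]\lesssim\|v\|_W$.
\item If $\rho=\chi*\mu$ and $v=\nabla(\g*\rho)$, then $[v]\lesssim\|\nabla v\|_{L^\infty}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $p=d/\beta\in(2,\infty)$. The Littlewood--Paley inequality gives $\|(\sum_{k\le0}\alpha_k^2)^{1/2}\|_{L^p}\lesssim\|v\|_W$. Since $z_1=\sum_{k>0}\Delta_kv$, \eqref{eq:PP} gives
\[
\|\alpha_1\|_{L^p}\lesssim\sum_{k>0}2^{kd/p}\|\Delta_kv\|_{L^p}\lesssim\sum_{k>0}2^{k(\beta-\sigma)}\|v\|_W\lesssim\|v\|_W.
\]
By the Hardy--Littlewood--Sobolev inequality, $\|\ks*\psi\|_{L^q}\lesssim\|\psi\|_{L^2}$ for $\frac1q=\frac12-\frac1p$. H\"older's inequality concludes.

(ii) Take $n=1$ in the definition of $K$. Then $z_1=0$ and $z_k=K_k*\rho$ for $k\le0$. By \eqref{eq:Kf} and \eqref{eq:k}, we have $\alpha\lesssim U$, where $U=\ks*\rho>0$. Since $-\Delta\g=(d-s-2)|x|^{-s-2}$ and $\rho\ge0$,
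\[
A:=\|\ks*U\|_{L^\infty}\lesssim\big\||\cdot|^{-s-2}*\rho\big\|_{L^\infty}\lesssim\|\dv v\|_{L^\infty}.
\]
One of $|x-y|$ and $|y-z|$ is at least $\frac12|x-z|$, so
\[
\ks(x-y)\ks(y-z)\lesssim\ks(x-z)\big(\ks(x-y)+\ks(y-z)\big).
\]
Integrating against $U(y)\,dy\,d\rho(z)$ yields $\ks*(U^2)\lesssim AU$. By Cauchy--Schwarz, $(\ks*\psi)^2\le A\,\ks*(\psi^2/U)$. Therefore
\[
\int U^2(\ks*\psi)^2\le A\int\frac{\psi^2}U\,\ks*(U^2)\lesssim A^2\int\psi^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comm}]
Take $\eta=1$ and split $K=K^\sharp+K^\flat$ in $\As_n$. By \eqref{eq:K} and Lemma \ref{lem:ctrl}, the part with $K^\sharp$ is $O(\|\nabla v\|_{L^\infty}^n\Hs)$. The integrand of the part with $K^\flat$ vanishes on the diagonal. By Proposition \ref{prop:low} and Lemma \ref{lem:mult}(i), that part is $O(\|v\|_*^n\Hs)$. Undoing the dilation gives $|\As_n|\lesssim\|v\|_*^n\Hs_\eta$ for every $\eta>0$, and Lemma \ref{lem:H} yields \eqref{eq:comm}.
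\end{proof}

\section{Mean-field convergence}\label{sec:MF}
In this section $n=1$ and $\gamma=D-s>0$. By Assumption \ref{ass}, either $D<s+2$ or $D=s+2=d$.

\subsection{Mollification}
Let $\chi_\eta=\eta^{-d}\chi(\cdot/\eta)$ and $\rho=\chi_\eta*\mu$. Note that $\rho\in\PDM$ whenever $\mu\in\PDM$.

\begin{lemma}\label{lem:conv}
For every pairwise distinct $X_N$, we have $|\Fr_N(X_N,\rho)-\Fr_N(X_N,\mu)|\lesssim M\eta^\gamma$.
\end{lemma}
\begin{proof}
The difference equals $\int\psi\,d(\mu_N-\frac12\mu-\frac12\rho)$, where $\psi=(\g-\g*\chi_\eta)*\mu$. It suffices to bound $\|\psi\|_{L^\infty}$, and by scaling we may take $\eta=1$. Write $\g=\fs_1+\g_1$. The contribution of $\fs_1$ is $O(M)$ by Lemma \ref{lem:H}.

Since $\chi$ is even and $|\nabla^{\otimes2}\g_1|\lesssim\jp{x}^{-s-2}$, Taylor's formula gives $|\g_1-\g_1*\chi|\lesssim\jp{x}^{-s-2}$. If $D<s+2$, the convolution of this function with $\mu$ is $O(M)$.

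If $D=s+2=d$, Newton's theorem gives
\[
(\g-\g*\chi)(x)=\int_{|y|>|x|}(\g(x)-\g(y))\chi(y)\,dy.
\]
So the bounded function $\g_1-\g_1*\chi$ decays faster than any power, and the same conclusion holds.
\end{proof}

\subsection{The differential inequality}
Fix $\eta>0$ and let $\rho^t=\chi_\eta*\mu^t$. Define
\begin{align*}
\Lambda^t&=|\M|L_{\nabla h^t}(\eta)+L_{\V^t}(\eta)+\|\V^t\|_W,\\
P^t&=\frac1{N^2}\sum_{0<|x_i^t-x_j^t|\le\eta}\frac{|\V^t(x_i^t)-\V^t(x_j^t)|}{|x_i^t-x_j^t|^{s+1}}.
\end{align*}

\begin{prop}\label{prop:diff}
Suppose that \eqref{eq:M} and Assumption \ref{ass}(1),(2) hold. Suppose also that $\V^t$ is continuous for a.e.\ $t$, and that $|\V^t(0)|+\Lambda^t$ is integrable on $(0,T)$. Then $t\mapsto\Fr_N(X_N^t,\rho^t)$ is absolutely continuous, and for a.e.\ $t$,
\begin{equation}\label{eq:diff}
\frac d{dt}\Fr_N(X_N^t,\rho^t)\le C\Lambda^t\big(\Hs_\eta(X_N^t,\rho^t)+M\eta^\gamma\big)+CP^t,\qquad C=C(d,s,D).
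\end{equation}
\end{prop}
\begin{proof}
The dilation $x\mapsto x/\eta$ preserves the form of \eqref{eq:ode} and \eqref{eq:pde}, with $\M$ replaced by $\eta^{-s-2}\M$. It leaves $\Lambda^t$ unchanged and multiplies both sides of \eqref{eq:diff} by $\eta^s$. As $C$ is not to depend on $\M$, we may take $\eta=1$.

We drop the superscript $t$ and write $f=\mu_N-\rho$ and $\Hs=\Hs_1(X_N,\rho)$. The results of Section \ref{sec:comm} will be applied with the reference measure $\rho$. By the Fourier support of $\chi$, we have $\nabla(\g*\rho)=\chi*\nabla h=K^\flat*\rho$. Set
\[
w=\M(K^\flat*\rho)-\V,\qquad\es_i=\frac1N\sum_{j\ne i}K^\sharp(x_i-x_j)+(K^\flat*f)(x_i).
\]
Since $K^\flat(0)=0$, the equations of motion read
\begin{equation}\label{eq:motion}
\dot x_i=\M\es_i+w(x_i),\qquad\text{and}\qquad\nabla_{x_i}\Fr_N(X_N,\rho)=\frac1N\es_i.
\end{equation}
The definition of $L_{\nabla h}(1)$ gives
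\begin{equation}\label{eq:moll}
\|\nabla(\chi*\nabla h)\|_{L^\infty}+\|\nabla h-\chi*\nabla h\|_{L^\infty}\lesssim L_{\nabla h}(1).
\end{equation}
Together with both parts of Lemma \ref{lem:mult}, this implies
\begin{equation}\label{eq:w}
L_w(1)+[w]\lesssim\Lambda,\qquad|u(y)-w(x)|\lesssim\Lambda\jp{x-y}.
\end{equation}
The consistency error of $\rho$ is the vector field
\[
R(x)=\int\chi(x-y)\big(u(y)-w(x)\big)\,d\mu(y).
\]
By \eqref{eq:w}, it satisfies $|R|\lesssim\Lambda\,\Theta_0*\mu$.

\medskip\noindent\textbullet\ \emph{The time derivative.}
By \eqref{eq:K}, \eqref{eq:moll} and the moment bound, $\sup_x|u^t(x)|/\jp{x}$ is integrable in time. The superposition principle \cite[Section 3]{AC14} therefore applies. It states that the $\mu^t$ are the time marginals of a probability measure concentrated on integral curves of $u$.

With $G=\g*\chi$ and $\tilde G=G*\chi$, we have
\[
\Fr_N(X_N,\rho)=\frac1{2N^2}\sum_{i\ne j}\g(x_i-x_j)-\frac1N\sum_i\int G(x_i-y)\,d\mu(y)+\frac12\iint\tilde G(y-y')\,d\mu^{\otimes2}.
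\]
The gradients $\nabla G=K^\flat*\chi$ and $\nabla\tilde G=K^\flat*\chi*\chi$ are $O(\jp{x}^{-s-1})$. Also $|u(y)-u(y')|\le\Lambda(|y-y'|+1)$, and $\iint\jp{y-y'}^{-s}d(\mu^t)^{\otimes2}$ is bounded in time. So we may differentiate along the integral curves under the integral signs. This proves absolute continuity.

Let $d\pi(x,y)=\chi(x-y)\,dx\,d\mu(y)$, a measure whose first marginal is $\rho$. Using \eqref{eq:motion}, we obtain
\begin{multline*}
\frac d{dt}\Fr_N(X_N,\rho)=\frac1N\sum_i\es_i\cdot\big(\M\es_i+w(x_i)\big)+\frac1N\sum_i\int K^\flat(x_i-x)\cdot u(y)\,d\pi(x,y)\\
+\frac12\iint K^\flat(x-x')\cdot\big(u(y)-u(y')\big)\,d\pi(x,y)\,d\pi(x',y').
\end{multline*}
Write $u(y)=w(x)+(u(y)-w(x))$, and likewise for $u(y')$. Since $K^\flat$ and $K^\sharp$ are odd, the terms regroup into
\begin{multline}\label{eq:id}
\frac d{dt}\Fr_N(X_N,\rho)=\frac1N\sum_i\M\es_i\cdot\es_i+\frac1{2N^2}\sum_{i\ne j}K^\sharp(x_i-x_j)\cdot\big(w(x_i)-w(x_j)\big)\\
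+\frac12\iint K^\flat(x-y)\cdot\big(w(x)-w(y)\big)\,df^{\otimes2}-\int(K^\flat*f)\cdot R.
\end{multline}

\medskip\noindent\textbullet\ \emph{The estimates.}
The first term on the right of \eqref{eq:id} is nonpositive by \eqref{eq:M}.

For the second, note that $w+\V$ is Lipschitz with constant $O(\Lambda)$ by \eqref{eq:moll}. Also $|\V(x)-\V(y)|\le2\Lambda|x-y|$ when $|x-y|\ge1$. By \eqref{eq:K} and Lemma \ref{lem:ctrl}, this term is $O(\Lambda\Hs+P)$.

The third term is $O(\Lambda\Hs)$ by Proposition \ref{prop:low} and \eqref{eq:w}.

For the last term, observe that for $j\le0$,
\[
\|\Theta_j*\mu\|_{L^2}^2\le\|\Theta_j*\mu\|_{L^1}\|\Theta_j*\mu\|_{L^\infty}\lesssim M2^{j(d-D)}.
\]
If $D<s+2$, then \eqref{eq:Kf} gives
\[
\int|K^\flat*f|\,(\Theta_0*\mu)\lesssim\sum_{j\le0}2^{j(1-\sigma)}\|\phi_j\|_{L^2}\|\Theta_j*\mu\|_{L^2}\lesssim\sqrt{M\Hs}\,\sum_{j\le0}2^{j(s+2-D)/2}\lesssim\sqrt{M\Hs}.
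\]
If $D=s+2=d$, the same bound follows from \eqref{eq:EL2} and Cauchy--Schwarz. Hence the last term is $O(\Lambda(\Hs+M))$, which proves \eqref{eq:diff}.
\end{proof}

\subsection{The Osgood iteration}

\begin{proof}[Proof of Theorem \ref{thm:MF}]
Let $\ell(r)=\omega(r)/r$, and consider any $\eta>0$ with $\eta^\gamma\ge\varepsilon_N$. By the definition of $\varepsilon_N$,
\[
\frac{\eta^{-s}+|\log\eta|\indic_{s=0}}N\lesssim\eta^\gamma.
\]
By Lemma \ref{lem:H}, there is thus a constant $B_0=B_0(d,s,D,M)$ such that
\begin{equation}\label{eq:Y}
Y^t:=\Fr_N(X_N^t,\rho^t)+B_0\eta^\gamma\qquad\text{satisfies}\qquad\Hs_\eta(X_N^t,\rho^t)+M\eta^\gamma\le2Y^t.
\end{equation}
Assumption \ref{ass} gives $\Lambda^t\le(1+|\M|)(a(t)\ell(\eta)+b(t))$. By \eqref{eq:flow}, we also have $P^t\lesssim b(t)\Hs_\eta(X_N^t,\rho^t)$. Proposition \ref{prop:diff} therefore yields
\[
\dot Y^t\le C_1\big(a(t)\ell(\eta)+b(t)\big)Y^t,\qquad C_1=C_1(d,s,D,|\M|).
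\]
By Lemma \ref{lem:conv}, $Y^t$ and $\Fr_N^t$ differ by at most a constant times $\eta^\gamma$. Gr\"onwall's lemma now gives, for $0\le t'\le t\le T$,
\begin{equation}\label{eq:step}
|\Fr_N^t|\le B\exp\Big(C_1\ell(\eta)\int_{t'}^ta\Big)\big(|\Fr_N^{t'}|+\eta^\gamma\big).
\end{equation}
Here $B\ge1$ depends only on $d,s,D,|\M|,M$ and $\int_0^Tb$.

We apply \eqref{eq:step} at a sequence of scales. Let $\lambda=(2B)^{2/\gamma}$, $\eta_k=\lambda^kr(0)$ and $t_0=0$. Given $t_k<T$, let $t_{k+1}$ be the largest $t\in[t_k,T]$ such that
\[
C_1\ell(\eta_k)\int_{t_k}^ta\le\log(2B).
\]
Equality holds unless $t_{k+1}=T$. Since $\ell(\eta_k)\le\ell(\eta_0)$, the time $T$ is reached in finitely many steps.

If $|\Fr_N^{t_k}|\le\eta_k^\gamma$, then \eqref{eq:step} with $\eta=\eta_k$ gives
\begin{equation}\label{eq:ind}
|\Fr_N^t|\le4B^2\eta_k^\gamma=\eta_{k+1}^\gamma\qquad\text{for }t\in[t_k,t_{k+1}].
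\end{equation}
As $|\Fr_N^0|\le\eta_0^\gamma$, \eqref{eq:ind} holds at every step, by induction. For $k\ge1$ with $t_k<T$, the monotonicity of $\ell$ gives
\[
\int_{\eta_0}^{\eta_{k-1}}\frac{dr}{r\ell(r)}\le\sum_{i=1}^{k-1}\frac{\log\lambda}{\ell(\eta_i)}=\frac{2C_1}\gamma\int_{t_1}^{t_k}a.
\]
With $C_0=2C_1/\gamma$ in \eqref{eq:r}, this says that $\eta_{k-1}\le r(t_k)$. Thus $\eta_{k+1}\le\lambda^2r(t)$ on $[t_k,t_{k+1}]$, and this is also true for $k=0$. Inserting it in \eqref{eq:ind} proves \eqref{eq:MF} with $C=(2B)^4$.

Suppose now that $\omega$ is Osgood and $\Fr_N^0\to0$. We may choose $r(0)\to0$ as $N\to\infty$. Then $r(T)\to0$, so $\Fr_N^t\to0$ uniformly in $t$. By Lemma \ref{lem:H}, also $\Hs_{r(0)}(X_N^t,\mu^t)\to0$ uniformly. By \eqref{eq:pos}, the Fourier transform of $\mu_N^t-\mu^t$ therefore tends to zero in $L^2_{\rm loc}$, uniformly in $t$. As it is bounded by $2$, convergence in $H^{-q}$ follows for $q>\frac d2$.
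\end{proof}

\subsection{Critical solutions and rough external fields}

\begin{proof}[Proof of Corollary \ref{cor:crit}]
We check Assumption \ref{ass}. Let $r\le1$ and choose $J$ with $1/r\le2^J<2/r$. Since $\mu\ge0$ and $\chi_r*\mu=\chi_r*S_J\mu$,
\[
\mu(B(x,r))\lesssim r^d\|\chi_r*\mu\|_{L^\infty}\le r^d\|S_J\mu\|_{L^\infty}\lesssim r^d\Big(1+m\sum_{j=1}^J2^{j(d-s-2)}\Big).
\]
This is at most $Mr^D$ if $s>d-2$ and $D=d$, or if $s\le d-2$ and $D<s+2$. The remaining case of bounded $\mu$ is immediate. By narrow continuity, the bound holds for every $t$.

Next, write $\nabla h=K^\flat*\mu+\sum_{j>0}K_j*\mu$. The first term is Lipschitz, because $\nabla K^\flat$ is bounded. For the others,
\[
2^j\|K_j*\mu\|_{L^\infty}+\|\nabla K_j*\mu\|_{L^\infty}\lesssim m.
\]
Hence, with $r=|x-y|$,
\[
|\nabla h(x)-\nabla h(y)|\lesssim r+m\sum_{j>0}\min(r,2^{-j})\lesssim r+m\,\omega_{\log}(r).
\]
So Theorem \ref{thm:MF} applies with $\omega=\omega_{\log}$, with $a=Cm$, and with $b$ increased by a constant.

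Take $r(0)^\gamma=|\Fr_N^0|+\varepsilon_N$, letting $r(0)\downarrow0$ if this quantity vanishes. Put $A=C_0\int_0^ta$. The function $y=\log(1/r)$ solves $dy/dA=-(1+y_+)$. If $y(0)\ge0$, then $y(0)e^{-A}-A$ is a subsolution, so $r(t)\le e^Ar(0)^{e^{-A}}$. If $y(0)<0$, then $r(t)=e^Ar(0)$ and $r(0)$ is bounded. In both cases \eqref{eq:crit} follows from \eqref{eq:MF}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Let $\ell(r)=1+\log_+\frac1r$. We now have $\Lambda^t\le C(m(t)+b(t))\ell(\eta)+C$. It suffices to show that
\begin{equation}\label{eq:P}
P^t\lesssim b(t)\,\ell(\eta)\,\Hs_\eta(X_N^t,\rho^t)
\end{equation}
at the scales and times used in the iteration. Indeed, \eqref{eq:step} then holds with $a=C(m+b)$, and the two preceding proofs apply.

(i) For $r\le\eta$ we have $\omega_\V(r)/r\le\ell(\eta)+\log(\eta/r)$. When $s\le0$, \eqref{eq:P} follows at once from \eqref{eq:flow}.

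(ii) Suppose that $\Hs_\eta(X_N^t,\rho^t)\le1$. By \eqref{eq:flow}, every pair counted in $P^t$ is at distance $r\ge c'N^{-2/s}$, with $c'=c'(d,s)>0$. On this range $\omega_\V(r)/r=o(\log N)$ uniformly. Hence, for any fixed $\delta'>0$ and all large $N$, \eqref{eq:P} holds whenever $\eta\le N^{-\delta'}$ and $\Hs_\eta\le1$. Its constant is independent of $\delta'$ and $N$.

Run the iteration with the resulting constants $C_1$ and $B$. Since $r(0)$ is bounded by a negative power of $N$, so is $r(T)$. All scales used satisfy $\eta_k\le\lambda r(T)$, so they are at most $N^{-\delta'}$ for some fixed $\delta'>0$ and large $N$. On $[t_k,t_{k+1}]$, Gr\"onwall's lemma gives $Y^t\le C\eta_k^\gamma\le\frac14$ for as long as $Y^t\le\frac12$. By continuity, $Y^t\le\frac14$ on the whole interval. By \eqref{eq:Y}, the condition $\Hs_{\eta_k}\le1$ therefore holds throughout.
\end{proof}

\section{Remaining questions and open problems}

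\subsection{Hamiltonian flows}
The example in Proposition \ref{prop:sharp}(i) is a gradient flow. We do not know whether the Osgood condition is also necessary when $\M$ is antisymmetric. Nor do we know whether the exponent in \eqref{eq:crit} must decay in time.

\subsection{External fields}
In Proposition \ref{prop:sharp}(ii) the modulated energy blows up, but $\mu_N^t$ still converges weakly. We leave open whether weak convergence holds for every log-Lipschitz $\V$ when $s>0$ and $\M$ is antisymmetric. We also leave open whether the bound on $\|\V^t\|_W$ can be dropped for $s<d-2$.

\subsection{Localizability}
Theorem \ref{thm:comm} is a global estimate. The problem of localizing it to the support of $v$ in the sub-Coulomb case, raised in \cite[Section 5.2]{HRS26}, is not addressed here.

\end{document}
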